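\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Num}{\mathrm{N}^1}
\newcommand{\Root}{\mathfrak{Root}}

\title{\textbf{A short height argument toward the dynamical Mordell--Lang problem for curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie and Yang proved that a dense orbit of a surjective endomorphism of a projective variety meets every curve in a finite set, provided that no cohomological Lyapunov multiplier is a root of an integer. We give a short proof of this theorem, in arbitrary characteristic and with no extra hypothesis. If a curve contains infinitely many points of an orbit, then its numerical class involves eigenvalues of one modulus only. That modulus is a root of an integer, and Siu's inequality shows that it is a multiplier when the orbit is dense. The proof needs neither the Albanese variety, nor periodic points, nor the spectral theory of the big cone.
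\end{abstract}

\noindent\textbf{MSC(2020)}: Primary: 37P55, 37P30; Secondary: 14C20.

\section{Introduction}

The ground field $K$ is algebraically closed, and its characteristic is unrestricted. Varieties are integral but need not be normal. The orbit of a point $x$ under an endomorphism $f$ is written $\mathcal{O}_f(x)=\{f^n(x)\mid n\geq0\}$.

In characteristic zero, the dynamical Mordell--Lang conjecture predicts that the times at which an orbit visits a closed subvariety form a finite union of arithmetic progressions. This is known for \'etale maps \cite{BGT10}, and it is false in positive characteristic; see the monograph \cite{BGT16}. For a dense orbit and a curve in a variety of dimension at least two, the prediction is that the intersection is finite. Xie and Yang \cite{XY} found a numerical condition which gives this finiteness in every characteristic.

To state it, let $f$ be a surjective endomorphism of a projective variety $X$ of dimension $d$, and let $H$ be an ample line bundle. The \emph{dynamical degrees}
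\[
\lambda_j(f)=\lim_{n\to\infty}\bigl(((f^n)^*H)^j\cdot H^{d-j}\bigr)^{1/n}\geq1\qquad(0\leq j\leq d)
\]
exist and are independent of $H$ \cite{Dang20,Tru20}. The ratios $\mu_j(f)=\lambda_j(f)/\lambda_{j-1}(f)$, for $1\leq j\leq d$, are the \emph{cohomological Lyapunov multipliers}. Let $\Root$ be the set of positive real numbers some positive integral power of which is an integer.

\begin{theorem}[{\cite[Theorem 1.1]{XY}}]\label{main}
Let $f$ be a surjective endomorphism of a projective variety $X$, none of whose multipliers $\mu_j(f)$ lies in $\Root$. If $x\in X(K)$ has a Zariski dense orbit, then $\mathcal{O}_f(x)\cap C(K)$ is finite for every closed subcurve $C\subseteq X$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The result of \cite{XY} on split endomorphisms is independent of it, and we do not revisit that result.

\begin{remark}
It is noted in \cite[Remark 1.2]{XY} that, for normal $X$, the curve may be replaced by a subvariety of Picard number one. Our proof gives this as well, without normality. See Remark \ref{picard}.
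\end{remark}

Here is the strategy. Suppose that an irreducible curve $C$ contains infinitely many points of the orbit. Fix a basis of ample classes of the numerical group $\Num(X)$, and let $M$ be the integer matrix of $f^*$. Let $\gamma$ be the vector of the degrees of the basis on $C$, and let $v_n$ be the vector of the corresponding heights of $f^n(x)$.
\begin{enumerate}
\item We have $v_{n+1}=Mv_n+o(\|v_n\|)$, and the direction of $v_n$ tends to that of $\gamma$ along the visits to $C$. This forces all the eigenvalues involved in $\gamma$ to have the same modulus $\alpha$.
\item These eigenvalues are those of $M$ on a lattice. Taking the determinant gives $\alpha\in\Root$.
\item The curves $f^m(C)$ have dense union. One application of Siu's inequality then shows that $\alpha$ is a multiplier.
\end{enumerate}

Let us compare this with the proof in \cite{XY}. There the height estimates are exact up to $O(1)$, so numerical eigenclasses have to be lifted equivariantly to $\mathrm{Pic}(X)_{\mathbb{C}}$. The lifting is carried out when $\mathrm{Pic}^0(X)=0$ and when $X$ is an abelian variety. The general case is reduced to these two by normalization, the Albanese map, the product formula for relative dynamical degrees \cite{Tru20}, and the existence of periodic points \cite{Xie24}, which rests on Hrushovski's twisted Lang--Weil estimate. The eigenclasses themselves come from Xie's theorems on the spectrum of the big cone \cite{Xie25}. None of this is used below. Step (i) tolerates an error $o(\|v_n\|)$, so no lifting is needed, and step (iii) is proved directly. Our only inputs are basic intersection theory and the height machinery with its Northcott property.

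Several ideas are borrowed. Comparing two rates of growth on $C$, and recognizing $\Root$ by a norm, are ideas of \cite{XY}. The three-term divisor in step (iii), and its treatment through Siu's inequality and mixed degrees, come from Xie's recursive inequalities \cite[Theorem 3.7]{Xie24}. That step could also be deduced from \cite{Xie25}; we give a short proof of just what is needed. Lemma \ref{mixed} is a reverse Khovanskii--Teissier inequality with an unspecified constant (compare \cite{LX17,Dang20,JL}), and Lemma \ref{perron} belongs to the classical Poincar\'e--Perron theory of difference equations \cite{Cof64,Pit02}. Vectors of heights appear in \cite{KS16,Mat20}. A related result is that, in characteristic zero, the arithmetic degree is a multiplier. It is due to Matsuzawa \cite{Mat25} for generic orbits, and to Song, Xie and Yang \cite{SXY} for dense orbits of endomorphisms; the latter proof again uses the Albanese map and \cite{Xie25}. What we add is step (i), a constraint on the class of the curve itself, which makes the reductions unnecessary.

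Section 2 sets up the notation and proves four elementary lemmas. Section 3 carries out the three steps.

\section{Preparations}

From now on, $X$ is a projective variety of dimension $d\geq1$ and $f$ is a surjective endomorphism of $X$. Subsection 2.1 concerns intersection numbers, subsection 2.2 concerns heights, and subsection 2.3 is linear algebra.

\subsection{Intersection numbers}

The group $\Num(X)$ of line bundles modulo numerical equivalence is free of finite rank $\rho$, ampleness depends only on the numerical class, and a product of $d$ nef classes is nonnegative \cite{Kle66}.

Every irreducible curve in $X$ is the image under $f$ of an irreducible curve. By the projection formula, $f^*$ is therefore injective on $\Num(X)_\R$, hence bijective, and a class $D$ is nef if and only if $f^*D$ is. Since the image of $f^*$ contains an ample class, $f$ contracts no curve. So $f$ is finite.

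Fix ample line bundles $E_1,\dots,E_\rho$ whose classes form a $\Z$-basis of $\Num(X)$. To obtain them, extend a primitive ample class to a basis, and add a large multiple of it to the other members. Write
\[
f^*E_i\equiv\sum_{j}a_{ij}E_j,\qquad M=(a_{ij}),\qquad H=E_1+\cdots+E_\rho,\qquad H_n=(f^*)^nH\quad(n\in\Z).
\]
The matrix $M$ has integer entries and nonzero determinant. All the classes $H_n\in\Num(X)_\R$ are nef, and they are ample for $n\geq0$. Put $\delta_j(n)=H_n^j\cdot H^{d-j}$, so that $\delta_j(n)^{1/n}\to\lambda_j(f)$.

We give $\R^\rho$ the norm $\|v\|=\sum_i|v_i|$. For an irreducible curve $C\subseteq X$, let $\gamma(C)=(E_i\cdot C)_i\in\Z^\rho$. The entries of $M^m\gamma(C)$ are the positive numbers $(f^m)^*E_i\cdot C$, and so
\begin{equation}\label{norm}
\|M^m\gamma(C)\|=H_m\cdot C\qquad(m\geq0).
\end{equation}

The first lemma is Siu's inequality \cite[Theorem 2.2.15]{Laz04}. We recall the argument, to show that it works in any characteristic.

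\begin{lemma}\label{siu}
Let $A,B\in\Num(X)_\R$ be ample classes with $A^d>d\,(A^{d-1}\cdot B)$. Then there is a proper closed subset $Z\subset X$ which contains every irreducible curve $\Gamma$ with $A\cdot\Gamma<B\cdot\Gamma$.
\end{lemma}

\begin{proof}
Decrease $A$ and increase $B$ by small ample classes to make them rational, and multiply both by a large integer. We may thus assume that they are very ample line bundles. Take $S\in|B|$. Some section of $B$ is a nonzerodivisor on $S$, so for $j\geq0$ we have
\[
h^0(mA-jB)-h^0(mA-(j+1)B)\leq h^0(S,(mA-jB)|_S)\leq h^0(S,mA|_S).
\]
Summing over $0\leq j<m$ gives
\[
h^0(m(A-B))\geq h^0(mA)-m\,h^0(S,mA|_S)=\frac{A^d-d\,(A^{d-1}\cdot B)}{d!}\,m^d+O(m^{d-1}).
\]
For large $m$, take for $Z$ the zero locus of a nonzero section of $m(A-B)$.
\end{proof}

\begin{lemma}\label{mixed}
There is $c>0$ such that, for all $n\geq0$ and $0\leq j<d$,
\[
H_{2n}^j\cdot H_n\cdot H^{d-1-j}\leq c\,\delta_j(n)\,\delta_{j+1}(n).
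\]
\end{lemma}

\begin{proof}
For $0\leq p\leq d$, define a seminorm on $\mathrm{Sym}^p\Num(X)_\R$ by
\[
|\Theta|=\sum_{i_1,\dots,i_{d-p}}|\Theta\cdot E_{i_1}\cdots E_{i_{d-p}}|.
\]
If $|\Theta|=0$, then $\Theta$ has zero intersection with all of $\mathrm{Sym}^{d-p}\Num(X)_\R$. The intersection pairing between degrees $p$ and $d-p$ thus descends to a bilinear form on two finite-dimensional normed spaces. Hence $\Theta\cdot\Theta'\leq c\,|\Theta|\,|\Theta'|$ for some constant $c$. When $\Theta$ is a product of $p$ nef classes, the absolute values can be removed, and $|\Theta|=\Theta\cdot H^{d-p}$.

Take $\Theta=H_n^j\cdot H$ and $\Theta'=H_{-n}^{d-1-j}$. Pulling back by $f^n$ multiplies intersection numbers by $(\deg f)^n$. Therefore
\[
H_{2n}^j\cdot H_n\cdot H^{d-1-j}=(\deg f)^n\,\Theta\cdot\Theta',\qquad|\Theta|=\delta_j(n),\qquad(\deg f)^n|\Theta'|=\delta_{j+1}(n),
\]
and the lemma follows.
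\end{proof}

\subsection{The height machinery}

Let $k\subseteq K$ be an infinite field which is finitely generated over the prime field. To each line bundle $L$ on a projective variety $Y$ over $k$ one can attach a function $h_L:Y(k)\to\R$, defined up to a bounded function, with the following properties.
\begin{enumerate}
\item We have $h_{L+L'}=h_L+h_{L'}+O(1)$, and $h_{\phi^*L}=h_L\circ\phi+O(1)$ for every $k$-morphism $\phi$ of projective varieties.
\item If $L$ is ample, then $h_L$ is bounded below, and $\{y\in Y(k)\mid h_L(y)\leq T\}$ is finite for every $T$.
\end{enumerate}
In characteristic zero these are Moriwaki's heights for a big polarization \cite[\S3.3 and Theorem 4.3]{Mor00}. In positive characteristic they are the Weil heights \cite[Chapter 2]{Ser97} of $k$, viewed as the function field of a normal projective variety over a finite field. The finiteness in (ii) then holds because such a variety has only finitely many effective divisors of bounded degree, and a rational function is determined by its zeros and poles up to finitely many constants.

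\begin{lemma}\label{small}
Let $A$ and $D$ be line bundles on $Y$ which are respectively ample and numerically trivial over $K$. Let $(y_n)$ be a sequence of distinct points of $Y(k)$. Then $h_A(y_n)\to\infty$ and $h_D(y_n)=o(h_A(y_n))$.
\end{lemma}

\begin{proof}
The first assertion follows from (ii). For each $m\geq1$ the line bundles $A\pm mD$ are ample, so $m|h_D|\leq h_A+c_m$ for a constant $c_m$. Hence $\limsup|h_D(y_n)|/h_A(y_n)\leq1/m$.
\end{proof}

\subsection{Approximate orbits of a linear map}

\begin{definition}
For $\alpha>0$, let $V_\alpha$ be the largest $M$-invariant subspace of $\R^\rho$ on which all complex eigenvalues of $M$ have modulus $\alpha$. Thus $\R^\rho=\bigoplus_{\alpha>0}V_\alpha$. A nonzero vector of $V_\alpha$ is called \emph{pure of modulus $\alpha$}.
\end{definition}

\begin{lemma}\label{perron}
Let $(v_n)$ be a sequence of nonzero vectors with $v_{n+1}=Mv_n+o(\|v_n\|)$. Then every limit point $\gamma$ of $v_n/\|v_n\|$ is pure.
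\end{lemma}

\begin{proof}
Suppose not. Then there are $0<a<b$ such that $\R^\rho$ is the direct sum of $V^-=\bigoplus_{\alpha<a}V_\alpha$ and $V^+=\bigoplus_{\alpha>b}V_\alpha$, and both components $\gamma^-,\gamma^+$ are nonzero. The convergent series
\[
|v|=\sum_{m\geq0}a^{-m}\|M^mv\|\quad(v\in V^-),\qquad|v|=\sum_{m\geq0}b^m\|M^{-m}v\|\quad(v\in V^+)
\]
define norms with $|Mv|\leq a|v|$ on $V^-$ and $|Mv|\geq b|v|$ on $V^+$. So $p_n=|v_n^+|$ and $q_n=|v_n^-|$ satisfy
\[
p_{n+1}\geq bp_n-o(p_n+q_n),\qquad q_{n+1}\leq aq_n+o(p_n+q_n).
\]

Along a subsequence, $p_n/q_n$ tends to $\tau=|\gamma^+|/|\gamma^-|$. Choose $0<s<\tau<t$ with $at<bs$. Whenever $p_n\geq sq_n$, we have $p_{n+1}-tq_{n+1}\geq(b-at/s-o(1))\,p_n$. Hence there is $n_0$ such that, for $n\geq n_0$,
\[
p_n\geq sq_n\quad\Longrightarrow\quad p_{n+1}\geq tq_{n+1}.
\]
Since $\tau>s$, the left side holds for some $n\geq n_0$. Since $t>s$, induction gives $p_m\geq tq_m$ for all $m>n$. This contradicts $\tau<t$.
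\end{proof}

\section{Curves containing infinitely many points of an orbit}

In this section, $C\subseteq X$ is an irreducible curve and $\gamma=\gamma(C)$. We write $W\subseteq\R^\rho$ for the span of the vectors $M^m\gamma$, $m\geq0$. If $\gamma$ is pure of modulus $\alpha$, then $W\subseteq V_\alpha$, so every eigenvalue of $M|_W$ has modulus $\alpha$.

We start with the height argument.

\begin{proposition}\label{pure}
If $\mathcal{O}_f(x)\cap C(K)$ is infinite for some $x\in X(K)$, then $\gamma$ is pure.
\end{proposition}

\begin{proof}
Choose a finitely generated field $k\subseteq K$ over which $X,f,C,x$ and $E_1,\dots,E_\rho$ are defined. The points $x_n=f^n(x)\in X(k)$ are distinct, since the orbit is infinite. In particular $k$ is infinite. Choose heights $h_{E_i}\geq1$ and put $v_n=(h_{E_i}(x_n))_i$. Then $\|v_n\|=h_H(x_n)$, where $h_H=\sum_ih_{E_i}$.

The line bundles $f^*E_i-\sum_ja_{ij}E_j$ are numerically trivial. Lemma \ref{small} on $X$ therefore gives
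\[
v_{n+1}=Mv_n+o(\|v_n\|).
\]
The line bundles $(H\cdot C)E_i-(E_i\cdot C)H$ have degree zero on $C$. Lemma \ref{small} on $C$ therefore gives
\[
\frac{h_{E_i}(x_n)}{h_H(x_n)}\longrightarrow\frac{E_i\cdot C}{H\cdot C}\qquad\text{as }n\to\infty\text{ with }x_n\in C.
\]
So $\gamma/\|\gamma\|$ is a limit point of $v_n/\|v_n\|$, and Lemma \ref{perron} applies.
\end{proof}

\begin{lemma}\label{root}
If $\gamma$ is pure of modulus $\alpha$, then $\alpha\in\Root$.
\end{lemma}

\begin{proof}
The vectors $M^m\gamma\in\Z^\rho$ generate a lattice in $W$, which $M$ maps into itself. Hence $\alpha^{\dim W}=|\det(M|_W)|$ is an integer.
\end{proof}

It remains to identify $\alpha$. This step is purely geometric.

\begin{proposition}\label{multiplier}
If $\gamma$ is pure of modulus $\alpha$ and $\bigcup_{m\geq0}f^m(C)$ is dense in $X$, then $\alpha=\mu_j(f)$ for some $j\in\{1,\dots,d\}$.
\end{proposition}

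\begin{proof}
The eigenvalues of $U=\alpha^{-1}M|_W$ lie on the unit circle. So $t_n=1+\|U^n\|+\|U^{-n}\|$ grows at most polynomially, and $t_n^{1/n}\to1$. For $n\geq1$, consider the ample classes
\[
A=\alpha^{-2n}H_{2n}+H,\qquad B=t_n\alpha^{-n}H_n.
\]
Let $m\geq0$ and put $w=\alpha^{-n}M^{m+n}\gamma$, a nonzero vector of $W$. By \eqref{norm},
\begin{equation}\label{negative}
(f^m)^*A\cdot C=\|U^nw\|+\|U^{-n}w\|<t_n\|w\|=(f^m)^*B\cdot C.
\end{equation}
Thus $A\cdot f^m(C)<B\cdot f^m(C)$ for every $m$. No proper closed subset contains all the curves $f^m(C)$, so Lemma \ref{siu} forces $A^d\leq d\,(A^{d-1}\cdot B)$.

Expand both sides. All the terms are nonnegative, and Lemma \ref{mixed} bounds those on the right. We obtain
\[
\max_{0\leq j\leq d}\frac{\delta_j(2n)}{\alpha^{2jn}}\leq d\,c\,t_n\sum_{j=0}^{d-1}\binom{d-1}{j}\frac{\delta_j(n)\,\delta_{j+1}(n)}{\alpha^{(2j+1)n}}.
\]
Put $u_j=\lambda_j(f)/\alpha^j>0$. Taking $n$-th roots and letting $n\to\infty$ gives
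\[
\max_{0\leq j\leq d}u_j^2\leq\max_{1\leq j\leq d}u_{j-1}u_j.
\]
This is possible only if two consecutive terms $u_{j-1}$ and $u_j$ both equal $\max_iu_i$. Then $\mu_j(f)/\alpha=u_j/u_{j-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal{O}_f(x)\cap C(K)$ is infinite. Passing to a component, we may assume that $C$ is irreducible. By Proposition \ref{pure} and Lemma \ref{root}, $\gamma(C)$ is pure of some modulus $\alpha\in\Root$. The union of the curves $f^m(C)$ contains all but finitely many points of the orbit, so it is dense. By Proposition \ref{multiplier}, $\alpha$ is one of the $\mu_j(f)$. This contradicts the hypothesis.
\end{proof}

\begin{remark}\label{picard}
Theorem \ref{main} remains true when $C$ is replaced by an irreducible closed subvariety $Y\subseteq X$ of Picard number one. Indeed, suppose that $Y$ contains infinitely many points of the orbit, and fix an irreducible curve $C\subseteq Y$. The line bundles $(H\cdot C)E_i-(E_i\cdot C)H$ are numerically trivial on all of $Y$. So the proof of Proposition \ref{pure}, with Lemma \ref{small} applied on $Y$, shows that $\gamma(C)$ is pure. Every irreducible curve $C'\subseteq Y$ has $\gamma(C')$ a positive multiple of $\gamma(C)$, and hence satisfies \eqref{negative}. These curves cover $Y$, and $\bigcup_mf^m(Y)$ is dense. The rest of the proof is unchanged.
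\end{remark}

\end{document}
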